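# Holding sorting fixed; impossibility, rigidity and distribution regression with many outcomes

Claude

*Autonomous unpublished manuscript*

Decompositions of joint distributions use counterfactuals that change a margin while holding dependence, or sorting, fixed. We ask when these counterfactuals can be genuine distributions, reversible, and consistent across thresholds or across pairs of outcomes. We show that this is possible only if the new margin is a relabeling of the old one, and that the counterfactual must then be a relabeling. The result is quantitative. Over all methods, the smallest worst-case violation is equivalent, up to universal constants, to the distance between the sorted atom sizes of the two margins. No continuity, functional form or bound on the number of categories is assumed. It follows that no local dependence parameter, Gaussian or otherwise, can repair the counterfactuals of bivariate distribution regression, and that three discrete outcomes have no margin-free pairwise dependence parameters. For continuous outcomes, the copula is the only such parameter that preserves perfect sorting. We estimate the resulting decomposition for any number of outcomes without modeling their dependence, and establish a functional central limit theorem and bootstrap validity.

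## 1. Introduction

Comparing two populations after equalizing their margins is an idea that goes back to Yule (1912) and Mosteller (1968). Distribution regression (DR) provides counterfactual comparisons with covariates and arbitrary outcome types (Chernozhukov, Fernández-Val and Melly, 2013). Chernozhukov, Fernández-Val, Meier, van Vuuren and Vella (2025), hereafter CFMVV, extend it to two outcomes. Their bivariate distribution regression (BDR) builds on the local Gaussian representation of Chernozhukov, Fernández-Val and Luo (2018). It splits the difference between two joint distributions into composition, marginal and sorting effects.

Such a decomposition presupposes that a margin can be changed while sorting stays the same. Three properties are implicit in this idea. The counterfactual should be *valid*, that is, a probability distribution. It should be *reversible*, so that restoring the old margin restores the old distribution. It should also be *consistent*. If we change the distribution of children's earnings, the counterfactual child–father and child–mother distributions should fit together with the unchanged father–mother distribution. Even with two outcomes, the answers at two thresholds of the father's earnings should fit together.

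Each of the main existing methods gives up one property. Threshold-by-threshold methods such as BDR can produce negative probabilities. Iterative proportional fitting (IPF) is not consistent. The checkerboard copula (see Genest and Nešlehová, 2007) is not reversible. Whether a better method exists matters both for interpreting BDR and for extending it beyond two outcomes.

We answer this question for all methods at once. Theorem 3.1 shows that a valid method which is consistent and reversible up to an error $\varepsilon$ is within a universal multiple of $\varepsilon$ of a relabeling of the outcome. It also determines the order of the smallest attainable error for every pair of margins, whether discrete, continuous or mixed. We then characterize the methods that remain when reversibility is dropped, and provide estimation and inference for the only one that preserves perfect sorting.

The closest earlier result is due to Bergsma and Rudas (2002). They characterize variation independence within the class of marginal log-linear parameters, and their condition fails for the three pairs of a trivariate table. We allow arbitrary parameters, require only that they be jointly free of the univariate margins, and also rule out approximate solutions. Geenens (2019, 2023) and Lin (2026) construct discrete analogs of the decomposition of Sklar (1959) from odds ratios. Our result shows that no such construction can also respect bivariate margins. Chiappori, Costa Dias, Meghir and Zhang (2024) axiomatize particular indices of sorting. Naszodi (2023) compares counterfactual methods on criteria that include compatibility with merging adjacent categories.

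The proof shows that consistency and reversibility force an approximate isometry between order intervals of $L^1$. We then prove a stable, nonlinear counterpart of the Banach–Lamperti description of isometries (Lamperti, 1958). The first step adapts an observation of Crandall and Tartar (1980). The second uses the linearity test of Blum, Luby and Rubinfeld (1993), in the Fourier form of Bellare et al. (1996). Related stability arguments appear in Farah (2000) and Kalai (2002).

Section 2 defines counterfactual rules and Section 3 states the main results. Sections 4 and 5 cover estimation and asymptotic theory. Section 6 gives a numerical illustration and Section 7 concludes. Proofs are in the Appendix.

## 2. Counterfactual Rules

Until Section 4, everything is conditional on a fixed value of the covariates. The local Gaussian representation is
$$F_{Y,W}(y,w)=\Phi_2\big(\Phi^{-1}(F_Y(y)),\Phi^{-1}(F_W(w));\rho(y,w)\big),$$
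where $\Phi_2$ is the standard bivariate normal distribution function. The BDR counterfactual replaces $F_Y$ and keeps $\rho$.

The result need not be a distribution. Suppose that $F_Y(y)$ falls from $a<1$ to $a'>0$, and let $b=\min(a',a-a')$. Let $W$ have three categories with probabilities $b$, $1-a$ and $a-b$, and let $Y\le y$ exactly in the first and third. The two local correlations are $1$ and $-1$. The counterfactual probability that $Y\le y$ and $W$ is in its second category is then $-b$, which can be as low as $-1/4$.

We now describe a general method for changing the law of $Y$ from $\mu$ to $\nu$, where $\mu$ and $\nu$ are arbitrary laws on $\mathbb R$. Let $W$ and $V$ be two other variables, possibly vectors, with laws in classes $\mathcal W$ and $\mathcal V$. Call a class *rich* if every number in $(0,1)$ is the probability of some event under some member of the class. Examples are a single continuous law, or all strictly positive laws on a fixed finite set with at least two points.

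A *rule* $T$ from $\mu$ to $\nu$ acts on every law $P$ of $(Y,W)$ or of $(Y,V)$ whose first margin is $\mu$ and whose second margin is in the corresponding class. It returns a probability law $TP$ with first margin $\nu$ and the same second margin. Validity is thus part of the definition, and a method that produces negative probabilities is covered after any repair. We impose no regularity on $P\mapsto TP$.

Consistency is required on a set of trivariate *test laws* with admissible margins.

**Assumption 2.1 (Design).** One of the following holds.

- **(A) Three outcomes.** The classes $\mathcal W$ and $\mathcal V$ are rich, and every law of $(Y,W,V)$ with admissible margins is a test law.
- **(B) Two outcomes.** Both classes consist of all nondegenerate Bernoulli laws, each rule uses the same map for $(Y,W)$ and $(Y,V)$, and the test laws are those with $W\le V$.

In design B, $W$ and $V$ indicate that a second outcome lies below two ordered thresholds. The test laws are tables with three ordered columns.

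We measure errors by the largest discrepancy in a cell,
$$d(P,Q):=\sup_{A,B\text{ Borel}}|P(A\times B)-Q(A\times B)|.$$

**Definition 2.1 (Coherence).** A rule $T$ is *$\varepsilon$-consistent* if for every test law $P$ there is a trivariate law $Q$ such that
$$d(Q_{YW},TP_{YW})\le\varepsilon,\qquad d(Q_{YV},TP_{YV})\le\varepsilon,\qquad d(Q_{WV},P_{WV})\le\varepsilon .$$
Let $S$ be a rule from $\nu$ to $\mu$. The pair $(T,S)$ is *$\varepsilon$-coherent* if both rules are $\varepsilon$-consistent, and $d(STP,P)\le\varepsilon$ and $d(TSP',P')\le\varepsilon$ throughout their domains. The infimum of the $\varepsilon$ for which such a pair exists is denoted $\varepsilon^*(\mu,\nu)$.

Consistency asks only that the pairwise answers can be assembled in some way. In design B, it holds with $\varepsilon=0$ for every valid method that commutes with merging adjacent columns.

## 3. Main Results

### 3.1. Impossibility and rigidity

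Let $p_1(\mu)\ge p_2(\mu)\ge\cdots$ be the sizes of the atoms of $\mu$, padded with zeros. Let $p_0(\mu)$ be the mass of its nonatomic part, and define
$$\Delta(\mu,\nu):=\frac12\sum_{i\ge0}|p_i(\mu)-p_i(\nu)|.$$
Thus $\Delta(\mu,\nu)=0$ exactly when $\nu$ is a *relabeling* of $\mu$, that is, its image under a map that is one-to-one on a set of full measure. For a map or Markov kernel $K$, we write $KP$ for the result of applying $K$ to the coordinate $Y$.

**Theorem 3.1 (Coherent rules are relabelings).** *There is a universal constant $c$ such that the following statements hold in both designs, for all laws $\mu$ and $\nu$.*

*(i) If $(T,S)$ is $\varepsilon$-coherent, there are Borel maps $\sigma,\tau:\mathbb R\to\mathbb R$ such that*
$$\mu\{y:\tau(\sigma(y))\ne y\}\le c\varepsilon\qquad\text{and}\qquad\sup_P d(TP,\sigma P)\le c\varepsilon .$$

*(ii) The smallest attainable error satisfies*
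$$c^{-1}\Delta(\mu,\nu)\le\varepsilon^*(\mu,\nu)\le2\Delta(\mu,\nu).$$
*In particular, a $0$-coherent pair exists if and only if $\nu$ is a relabeling of $\mu$.*

**Comment 3.1 (Size of the obstruction).** If two discrete margins order their categories in the same way by probability, $\Delta$ is their total variation distance. The worst-case error of every method is then of the same order as the difference in margins that it is meant to remove. If earnings are continuous apart from masses $p$ and $p'$ at zero, then $\Delta=|p-p'|$. For uniform laws on $r$ and $2r$ categories, $\Delta=1/2$ for every $r$.

The proof gives $c=10^6$, which we have not optimized. The content of the bound is that it is linear in $\varepsilon$ and does not depend on the number of categories. For binary $Y$, the lower bound holds with $c=16$.

To restate the result in terms of parameters, consider functions $\theta_{YW},\theta_{YV},\theta_{WV}$ of the three bivariate laws, with values in arbitrary sets. Call them *sorting parameters* if each, together with the two margins, determines the bivariate law. Call them *margin-free* if the set of triples attained by trivariate laws is the same for all admissible margins. The three parameters may constrain one another in any way.

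**Corollary 3.1 (Margin-free sorting).**

*(i) Suppose that $\mathcal W$ and $\mathcal V$ are rich and margin-free sorting parameters exist. Then all admissible margins of $Y$ are relabelings of one another. In particular, three outcomes ranging over all positive margins on given finite supports, each with at least two points, have no margin-free sorting parameters.*

*(ii) Let all continuous laws on $\mathbb R$ be admissible for each outcome. Suppose that the sorting parameters are margin-free and that each takes a single value on the comonotone laws. Then each is a one-to-one function of the copula of its pair.*

**Comment 3.2 (Beyond two outcomes).** The Gaussian representation itself does not extend to three outcomes in a way that agrees with its bivariate versions. The indicators of three disjoint events of probability $1/3$ have all pairwise local correlations equal to $-1$, and no correlation matrix has these entries. Corollary 3.1 shows that changing the parametric family cannot separate sorting from margins either.

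The obstruction is not an artifact of empty cells or of negative sorting.

**Theorem 3.2 (Restricted domains).** *Let all variables have finite supports.*

*(i) The bound $\Delta(\mu,\nu)\le c\varepsilon$ continues to hold if the rules map only strictly positive tables to strictly positive tables and only strictly positive test tables are used. In design B, positivity of a test table refers to its three columns.*

*(ii) In design B, restrict the rules and test laws to tables in which $\Pr(W=1\mid Y=y)$ and $\Pr(V=1\mid Y=y)$ are nonincreasing in $y$. If a $0$-coherent pair exists, then $\mu$ and $\nu$ have the same probabilities in the same order.*

### 3.2. Dropping reversibility

The *rank kernel* is the conditional law of $F_\nu^{-1}(U)$ given $F_\mu^{-1}(U)$, where $U$ is uniform on $(0,1)$. It sends $Y$ to the same rank under $\nu$, breaking ties at random.

**Theorem 3.3 (Consistent rules).** *In design A, let $\mathcal V$ contain a continuous law on $\mathbb R$. A rule $T$ is $0$-consistent if and only if $TP=KP$ for a single Markov kernel $K$ with $K\mu=\nu$. If $T$ also maps comonotone laws to comonotone laws, then $K$ is the rank kernel.*

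The linearity argument parallels that of Gisin (1990) in quantum mechanics. Since $W$ may be a vector, the theorem determines the counterfactual for any number of outcomes. Applying it to one margin at a time preserves the copula when the margins are continuous. With discrete margins, it yields the counterfactual based on the checkerboard copula.

## 4. Functionals of Interest and Estimation

We now restore the covariates $X$ and consider continuous outcomes $Y=(Y_1,\dots,Y_q)$ in groups $0$ and $1$. In group $l$, let $F_k^l(\cdot\mid x)$ be the conditional margins, $C^l(\cdot\mid x)$ the conditional copula and $F_X^l$ the covariate distribution. Take the margins from groups $j=(j_1,\dots,j_q)$, sorting from group $l$ and composition from group $s$. The counterfactual selected by Theorem 3.3 is
$$F^{(j,l,s)}(y):=\int C^l\big(u(y,x)\mid x\big)\,\mathrm dF_X^s(x),\qquad u_k(y,x):=F_k^{j_k}(y_k\mid x).$$
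The decomposition of CFMVV becomes
$$F^{(\mathbf 1,1,1)}-F^{(\mathbf 0,0,0)}=\underbrace{F^{(\mathbf 1,1,1)}-F^{(\mathbf 1,1,0)}}_{\text{Composition}}+\underbrace{F^{(\mathbf 1,1,0)}-F^{(\mathbf 1,0,0)}}_{\text{Sorting}}+\underbrace{F^{(\mathbf 1,0,0)}-F^{(\mathbf 0,0,0)}}_{\text{Marginals}} .$$
Every counterfactual here is a distribution function, and the sorting effect vanishes when the conditional copulas agree.

Let $\omega:=\mathrm dF_X^s/\mathrm dF_X^l$. The following estimator combines conditional ranks (Chernozhukov et al., 2024), rank-preserving changes of margins (Rothe, 2012) and reweighting (DiNardo, Fortin and Lemieux, 1996).

**Algorithm 1 (Multivariate counterfactual).**

1. Estimate each conditional margin by a conditional distribution function, for example by monotonized DR. Estimate $\omega$ from a binary regression of the group on $X$.
2. For each observation $i$ in group $l$, compute $\hat U_{ik}=\hat F_k^l(Y_{ik}\mid X_i)$.
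3. Summing over group $l$, set
$$\hat F^{(j,l,s)}(y)=\frac{\sum_i\hat\omega(X_i)\prod_k1\{\hat U_{ik}\le\hat F_k^{j_k}(y_k\mid X_i)\}}{\sum_i\hat\omega(X_i)} .$$
4. To obtain a bootstrap draw $\hat F^{*(j,l,s)}$, repeat steps 1–3 with nonnegative exchangeable weights.

The estimator is the weighted empirical distribution of the vectors with coordinates $(\hat F_k^{j_k})^{-1}(\hat U_{ik}\mid X_i)\in\bar{\mathbb R}$. It therefore assigns nonnegative probability to every cell in every sample, and it requires no bivariate regressions.

## 5. Asymptotic Theory

Let $P^l$ be the law of $(Y,X)$ in group $l$, and let $U_k:=F_k^l(Y_k\mid X)$. Let $\mathcal F$ consist of the functions
$$g_{B,y,v}:=1(X\in B)\,\omega(X)\prod_k1\{U_k\le u_k(y,X)+v_k\},$$
where $B$ is a rectangle, $y\in\bar{\mathbb R}^q$ and $v\in\mathbb R^q$. We write $g_y$ when $B$ is the whole space and $v=0$. Under the conditions below, monotonicity in the parameters gives polynomial bracketing numbers, so $\mathcal F$ is Donsker.

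**Assumption 5.1 (Sampling and first steps).**

1. The groups provide independent random samples whose shares of the total size $n$ have positive limits. The covariates have a common compact support $\mathcal X$, on which $\omega$ is continuous and positive.
2. Each conditional margin is continuous on $\bar{\mathbb R}\times\mathcal X$ and strictly increasing in its first argument.
3. The derivative $\partial_kC^l(u\mid x)$ exists and is continuous in $(u,x)$ wherever $0<u_k<1$.
4. The first-step errors, multiplied by $\sqrt n$, converge weakly in the uniform norm to processes $Z_k^0,Z_k^1,Z_\omega$ with continuous paths on $\bar{\mathbb R}\times\mathcal X$. This holds jointly with $\sqrt n(\hat P^l-P^l)\rightsquigarrow\mathbb G$ in $\ell^\infty(\mathcal F)$. The joint limit is centered Gaussian, and the bootstrap consistently estimates its law.

Condition 3 is a conditional version of that in Segers (2012). Condition 4 involves only univariate and binary regressions. Results of this form for DR appear in Chernozhukov, Fernández-Val and Melly (2013) and, for unbounded outcomes under tail restrictions, in CFMVV.

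**Theorem 5.1 (FCLT and bootstrap FCLT).** *Let Assumption 5.1 hold. With $u=u(y,x)$ and $\tilde y_k=(F_k^l)^{-1}(u_k\mid x)$, define*
$$N(y):=\mathbb G(g_y)+\int\Big[Z_\omega(x)C^l(u\mid x)+\omega(x)\sum_k\partial_kC^l(u\mid x)\big\{Z_k^{j_k}(y_k,x)-Z_k^l(\tilde y_k,x)\big\}\Big]\mathrm dF_X^l(x),$$
*where the $k$th summand is zero if $u_k\in\{0,1\}$. Then*
$$\sqrt n\big(\hat F^{(j,l,s)}-F^{(j,l,s)}\big)\rightsquigarrow N-N(\infty)F^{(j,l,s)}\quad\text{in }\ell^\infty(\bar{\mathbb R}^q).$$
*The conditional law of $\sqrt n(\hat F^{*(j,l,s)}-\hat F^{(j,l,s)})$ consistently estimates this limit. Both statements hold jointly over $(j,l,s)$ when the assumption does.*

## 6. Numerical Illustration

Table 1 classifies 90 families by the child's earnings and the father's tercile. We reduce the number of children with low earnings from 45 to 36.

**Table 1. Three counterfactuals (entries by father's tercile)**

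| Child | Observed | BDR | IPF | Rank kernel |
|---|---|---|---|---|
| Low | 30, 0, 15 | 30, −6, 12 | 30, 0, 6 | 24, 0, 12 |
| High | 0, 30, 15 | 0, 36, 18 | 0, 30, 24 | 6, 30, 18 |

The observed local correlations are $1$ and $0$, and holding them fixed produces a negative cell. IPF is not consistent: merging the first two terciles gives a top row of $(24,12)$ if done before the adjustment and $(30,6)$ if done after it. The rank kernel is not reversible: restoring the original margin gives a top row of $(25,5,15)$. By continuity, all three failures persist in nearby strictly positive tables.

## 7. Conclusion

Validity, consistency and reversibility can be combined only when a change of margin is a relabeling. Otherwise every method has a worst-case error of at least the order of $\Delta(\mu,\nu)$, so a decomposition with discrete or censored outcomes must give up one of the three. With continuous outcomes, the conditional copula satisfies all of them, and it is the only choice that also preserves perfect sorting. The resulting decomposition can be estimated at the parametric rate for any fixed number of outcomes.

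## Appendix A. Proofs

### A.1. Notation and auxiliary results

For a signed measure, $\|\cdot\|$ is the total mass of its positive and negative parts. Let $[0,\mu]$ be the set of measures $m\le\mu$. We write $|m|$ for the mass of $m$, $\mu_A$ for the restriction of $\mu$ to $A$, and $\oplus$ for symmetric difference. The symbol $\lesssim$ hides universal constants.

For a bivariate law $P$, let $P_B:=P(\cdot\times B)$. Call $(P,B)$ a *representative* of $m$ if $P$ is in the domain of the rule and $P_B=m$. In design B we require $B=\{1\}$, unless $m\in\{0,\mu\}$.

Every $m\in[0,\mu]$ has representatives of both types, $(Y,W)$ and $(Y,V)$. If $0<|m|<1$, choose an admissible $\lambda$ and an event $B$ with $\lambda(B)=|m|$, and take
$$P=m\otimes\lambda(\cdot\mid B)+(\mu-m)\otimes\lambda(\cdot\mid B^c).$$
Otherwise take $B$ to be empty or the whole space.

**Lemma A.1 (Consistency implies contraction).** *Let $T$ be $\varepsilon$-consistent, and let $(P,B)$ and $(P',B')$ represent $m$ and $m'$. Then $\tilde m:=(TP)_B$ and $\tilde m':=(TP')_{B'}$ lie in $[0,\nu]$, have masses $|m|$ and $|m'|$, and satisfy*
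$$\|\tilde m-\tilde m'\|\le\|m-m'\|+12\varepsilon .$$

*Proof.* The first two claims follow from the margins of $TP$ and $TP'$. Let $e(m,m'):=\|(m-m')^+\|$, which obeys the triangle inequality. Since $\|m-m'\|=2e(m,m')-|m|+|m'|$, it suffices to prove
$$e(\tilde m,\tilde m')\le e(m,m')+6\varepsilon.\tag{A.1}$$
This holds with no error term if $m$ or $m'$ is $0$ or $\mu$.

Suppose first that $P$ is a law of $(Y,W)$ and $P'$ a law of $(Y,V)$. Take $Y\sim\mu$ and an independent uniform $\xi$, and set
$$I=1\{\xi\le(\mathrm dm/\mathrm d\mu)(Y)\},\qquad I'=1\{\xi\le(\mathrm dm'/\mathrm d\mu)(Y)\}.$$
Draw $W$ from its conditional law under $P$ given $Y$ and $1(W\in B)=I$. Draw $V$ from $P'$ in the same way using $I'$. The resulting law has bivariate margins $P$ and $P'$, and $\Pr(W\in B,V\notin B')=e(m,m')$.

If this is a test law, take $Q$ from Definition 2.1. For every $A$,
$$\tilde m(A)-\tilde m'(A)\le Q(W\in B,V\notin B')+2\varepsilon\le e(m,m')+3\varepsilon .$$
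Thus (A.1) holds with $3\varepsilon$. It also holds with the arguments reversed, because $e(m,m')-e(m',m)=|m|-|m'|$ is preserved.

In design A the constructed law is always a test law. For representatives of the same type, pass through a representative of $m$ of the other type. In design B the constructed law is a test law when $m\le m'$. For general $m$ and $m'$, pass through $m\wedge m'$ and use $e(m,m\wedge m')+e(m\wedge m',m')=e(m,m')$. Each case gives (A.1). ∎

The next lemma is the main step.

**Lemma A.2 (A kernel undoes an approximate isometry).** *Let $f:[0,\mu]\to[0,\nu]$ preserve mass and satisfy*
$$\big|\,\|f(m)-f(m')\|-\|m-m'\|\,\big|\le\eta\quad\text{for all }m,m'.\tag{A.2}$$
*Then there is a Markov kernel $L$ such that $\|Lf(m)-m\|\le700\eta$ for all $m\in[0,\mu]$.*

*Proof.* By a Borel isomorphism, we may take both laws on $[0,1]$. Norms of functions are in $L^1(\nu)$.

**Step 1 (Sets go to sets).** Let $\varphi_A\in[0,1]$ be the density of $f(\mu_A)$ with respect to $\nu$, and let $E(A):=\{\varphi_A>1/2\}$. By (A.2), $\|\varphi_A-\varphi_{A^c}\|\ge1-\eta$. Pointwise, $|\varphi_A-\varphi_{A^c}|\le1-\min(\varphi_A,1-\varphi_A)$. Hence
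$$\|\varphi_A-1_{E(A)}\|\le\eta,\qquad|\nu(E(A))-\mu(A)|\le\eta.\tag{A.3}$$

**Step 2 (Symmetric differences).** Let $D$ and $D'$ be disjoint. Mass preservation and (A.2) show that each of
$$\varphi_D\wedge\varphi_{D'},\qquad(\varphi_D-\varphi_{D\cup D'})^+,\qquad(\varphi_{D'}-\varphi_{D\cup D'})^+$$
has integral at most $\eta/2$. Their sum dominates $\varphi_D+\varphi_{D'}-\varphi_{D\cup D'}$, which has integral zero. Therefore
$$\|\varphi_D+\varphi_{D'}-\varphi_{D\cup D'}\|\le3\eta .$$

Apply this to the three pairs formed from $D_1=A\setminus B$, $D_2=B\setminus A$ and $D_3=A\cap B$. Together with (A.3), it gives
$$\Big\|1_{E(A)}+1_{E(B)}+1_{E(A\oplus B)}-2\sum_{i=1}^3 1_{E(D_i)}\Big\|\le9\eta+9\eta .$$
The function inside the norm is an odd integer on $E(A)\oplus E(B)\oplus E(A\oplus B)$. Hence, for all $A$ and $B$,
$$\nu\big(E(A)\oplus E(B)\oplus E(A\oplus B)\big)\le18\eta.\tag{A.4}$$

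**Step 3 (Linearity test).** Partition $[0,1]$ into $M$ equal intervals. From now on $A$ and $B$ are unions of cells, identified with subsets of $\{1,\dots,M\}$. For each point $z$, expand $H_z(A):=(-1)^{1\{z\in E(A)\}}$ as
$$H_z(A)=\sum_J\hat H_z(J)(-1)^{\#(J\cap A)} .$$
For independent uniformly random $A$ and $B$, let $\delta_z:=\Pr\{H_z(A)H_z(B)H_z(A\oplus B)=-1\}$. Orthogonality and Parseval's identity give
$$1-2\delta_z=\sum_J\hat H_z(J)^3\le\max_J\hat H_z(J).$$

Let $J_z$ be the first maximizer in a fixed order. It is measurable in $z$, and $H_z$ differs from the corresponding character with probability at most $\delta_z$. Set $O(A):=\{z:\#(J_z\cap A)\text{ is odd}\}$. By (A.4),
$$\mathrm E_B\,\nu\big(E(B)\oplus O(B)\big)\le\int\delta_z\,\mathrm d\nu(z)\le18\eta .$$
Since $O(A)=O(B)\oplus O(A\oplus B)$, for each fixed $A$ we have
$$\nu\big(E(A)\oplus O(A)\big)\le18\eta+\nu\big(E(B)\oplus O(B)\big)+\nu\big(E(A\oplus B)\oplus O(A\oplus B)\big).$$
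Both $B$ and $A\oplus B$ are uniform. Averaging over $B$ yields
$$\nu\big(E(A)\oplus O(A)\big)\le54\eta\quad\text{for every }A.\tag{A.5}$$

**Step 4 (Most $J_z$ are singletons).** Now include each cell in $A$ independently with probability $3/4$. By (A.3) and (A.5), $\mathrm E\,\nu(O(A))\ge3/4-55\eta$. On the other hand,
$$\Pr\{z\in O(A)\}=\tfrac12\big\{1-(-\tfrac12)^{\#J_z}\big\}\le\tfrac34-\tfrac3{16}\,1\{\#J_z\ne1\}.$$
Hence $\nu\{\#J_z\ne1\}\le294\eta$. Let $\tau_M(z)$ be the midpoint of the cell in $J_z$ when $J_z$ is a singleton, and the midpoint of the first cell otherwise. Then, for every $A$,
$$\nu\big(E(A)\oplus\tau_M^{-1}(A)\big)\le348\eta.\tag{A.6}$$

**Step 5 (General measures).** For any $m\in[0,\mu]$,
$$\|m-\mu_A\|=|m|+\mu(A)-2m(A),$$
$$\|f(m)-\nu_{E(A)}\|=|m|+\nu(E(A))-2f(m)(E(A)).$$
The left sides differ by at most $2\eta$, by (A.2) and (A.3). Thus $|f(m)(E(A))-m(A)|\le3\eta/2$, and (A.6) gives
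$$|f(m)(\tau_M^{-1}(A))-m(A)|\le350\eta .$$
Integrating over level sets, for every continuous $h:[0,1]\to[0,1]$,
$$\Big|\int h\circ\tau_M\,\mathrm df(m)-\int h\,\mathrm dm\Big|\le350\eta+o(1)\quad\text{as }M\to\infty .$$

Along a subsequence, the law of $(z,\tau_M(z))$ under $\nu$ converges weakly to some $\nu(\mathrm dz)L(z,\mathrm dy)$. The first margin is fixed, and the density of $f(m)$ can be approximated in $L^1(\nu)$ by continuous functions. The first integral therefore converges to $\int h\,\mathrm d(Lf(m))$. Since $Lf(m)$ and $m$ have equal mass, taking the supremum over $h$ proves the lemma. ∎

### A.2. Proof of Theorem 3.1

**Step 1 (Two approximate isometries).** For each $m\in[0,\mu]$, choose a representative $(P,B)$ and set $f(m):=(TP)_B$. Define $g$ on $[0,\nu]$ from $S$ in the same way.

The pair $(TP,B)$ represents $f(m)$, and $\|(STP)_B-m\|\le2\varepsilon$. Applying Lemma A.1 to $S$ gives
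$$\|g(f(m))-m\|\le14\varepsilon,\qquad\|m-m'\|\le\|f(m)-f(m')\|+16\varepsilon.\tag{A.7}$$
Together with Lemma A.1 for $T$, this shows that $f$ satisfies (A.2) with $\eta=16\varepsilon$. The same statements hold with $f$ and $g$ exchanged.

**Step 2 (Two kernels).** Lemma A.2 provides kernels $L$ and $K$ such that $\|Lf(m)-m\|\lesssim\varepsilon$ on $[0,\mu]$ and $\|Kg(m')-m'\|\lesssim\varepsilon$ on $[0,\nu]$. Kernels contract $\|\cdot\|$. Taking $m'=f(m)$ and using (A.7), we obtain
$$\|f(m)-Km\|\lesssim\varepsilon,\qquad\|LKm-m\|\lesssim\varepsilon.\tag{A.8}$$
Symmetrically, $\|KLm'-m'\|\lesssim\varepsilon$. Also $\|L\nu-\mu\|\lesssim\varepsilon$, because $f(\mu)=\nu$.

**Step 3 (The kernels are almost deterministic).** Write $K(y,\cdot)$ as the law of $\sigma(y,\xi)$ and $L(z,\cdot)$ as the law of $\tau(z,\zeta)$, where the maps are Borel and $\xi,\zeta$ are independent uniform variables. Let $Y\sim\mu$ be independent of them, and set $\tilde Y:=\tau(\sigma(Y,\xi),\zeta)$.

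By (A.8) with $m=\mu_A$, we have $\Pr(Y\in A,\tilde Y\notin A)\lesssim\varepsilon$ for every $A$. Average this over a uniformly random union $A$ of cells of a finite partition. The left side becomes one quarter of the probability that $Y$ and $\tilde Y$ lie in different cells. Refining the partition gives $\Pr(\tilde Y\ne Y)\lesssim\varepsilon$.

By symmetry, $\Pr\{\sigma(\tau(Z,\zeta),\xi)\ne Z\}\lesssim\varepsilon$ for an independent $Z\sim\nu$. Apply this with $\xi$ and with an independent copy $\xi'$. Since $\tau(Z,\zeta)$ has law $L\nu$ and $\|L\nu-\mu\|\lesssim\varepsilon$, it follows that
$$\Pr\{\sigma(Y,\xi)\ne\sigma(Y,\xi')\}+\Pr(\tilde Y\ne Y)\lesssim\varepsilon .$$

By Fubini's theorem, we can fix values of $\xi$ and $\zeta$ at which this bound holds conditionally. Call the resulting maps $\sigma$ and $\tau$. The second term gives $\mu\{\tau\circ\sigma\ne\mathrm{id}\}\lesssim\varepsilon$. The first gives $\|Km-\sigma m\|\lesssim\varepsilon$ for all $m\le\mu$. Hence
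$$\sup_{m\le\mu}\|f(m)-\sigma m\|\lesssim\varepsilon .$$
By Lemma A.1, $\|(TP)_B-f(P_B)\|\le12\varepsilon$ for every representative. In design B, the remaining event $B=\{0\}$ is handled by taking complements. This proves (i).

**Step 4 (Lower bound).** For finite measures $\alpha$ and $\beta$,
$$\sum_{i\ge0}|p_i(\alpha)-p_i(\beta)|\le\|\alpha-\beta\| .$$
Indeed, the norm splits over the atomic and nonatomic parts, and sorting contracts $\ell^1$ distances. The map $\sigma$ is one-to-one on $G:=\{\tau\circ\sigma=\mathrm{id}\}$, so $p_i(\sigma\mu_G)=p_i(\mu_G)$ for all $i$. Therefore
$$2\Delta(\mu,\nu)\le\|\mu-\mu_G\|+\|\sigma\mu_G-\nu\|\le2\mu(G^c)+\|\sigma\mu-f(\mu)\|\lesssim\varepsilon .$$

For the binary case in Comment 3.1, suppose by symmetry that the smaller atoms of $\mu$ and $\nu$ have sizes $a\ge a'$. Every probability under $\nu$ is at distance at least $a-a'=\Delta$ from $a$. Hence (A.3) gives $\Delta\le16\varepsilon$.

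**Step 5 (Upper bound).** Couple $Y\sim\mu$ and $Z\sim\nu$ as follows. Put mass $\min\{p_i(\mu),p_i(\nu)\}$ on the pair of $i$th largest atoms. Put mass $\min\{p_0(\mu),p_0(\nu)\}$ on the comonotone coupling of the normalized nonatomic parts. Couple the remaining mass, which equals $\Delta$, arbitrarily. Outside an event of probability at most $\Delta$, each of $Y$ and $Z$ is a fixed function of the other.

Let $T$ and $S$ apply the two conditional laws of this coupling. Both are $0$-consistent, since a kernel can be applied to the coordinate $Y$ of a trivariate law. On a round trip $Y\to Z\to\tilde Y$, both $(Y,Z)$ and $(\tilde Y,Z)$ follow the coupling, so $\Pr(\tilde Y\ne Y)\le2\Delta$. The other round trip is the same. The pair is therefore $2\Delta$-coherent. ∎

### A.3. Proof of Corollary 3.1

Fix admissible margins $\mu$ and $\nu$ of $Y$. Every bivariate law extends to a trivariate law by independence. Hence, for each bivariate $P$ with first margin $\mu$, there is a unique law $TP$ with first margin $\nu$, the same second margin and the same sorting parameter. Define $S$ symmetrically, so that $S=T^{-1}$.

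Given a test law $P$, take a law $Q$ with first margin $\nu$, the same other margins and the same triple of parameters. Its bivariate margins are $TP_{YW}$, $TP_{YV}$ and $P_{WV}$. The same argument applies to $S$, so $(T,S)$ is $0$-coherent. Theorem 3.1 gives (i), as well as $TP=\sigma P$.

In (ii), $T$ preserves comonotonicity, which forces $\sigma=F_\nu^{-1}\circ F_\mu$ almost everywhere. Thus changing the margin of $Y$ while fixing the copula leaves the parameters unchanged. The same holds for $W$ and $V$. Each parameter therefore depends only on the copula of its pair, and it is one-to-one by assumption. ∎

### A.4. Proof of Theorem 3.2

(i) Call $m$ *interior* if $0<m<\mu$ at every support point, or if $m\in\{0,\mu\}$. Interior measures have strictly positive representatives, and Lemma A.1 holds for them after two changes. In design A, mix the constructed law, with weight $t$, with the law under which $W$ and $V$ are independent given $Y$. The mixture is positive and still has bivariate margins $P$ and $P'$. In design B, pass through $(1-t)(m\wedge m')$. In both cases let $t\downarrow0$.

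Step 1 of Section A.2 now defines $f$ and $g$ between interior measures. For any other $m$, set $f(m):=f((1-t)m+t|m|\mu)$, and extend $g$ likewise. The extensions preserve mass and satisfy (A.2) and (A.7) with an additional error $O(t)$. The lower bound uses only these properties of $f$ and $g$. Let $t\downarrow0$.

(ii) Here $f$ is a mass-preserving bijection between the elements of $[0,\mu]$ and of $[0,\nu]$ with nonincreasing densities. By consistency, $f$ and its inverse preserve $\le$.

The nonzero elements that are not the maximum of two strictly smaller elements are those with density $t\in(0,1]$ on the first $k$ support points and zero elsewhere. Denote them by $(k,t)$. They are ordered coordinatewise, and $f$ maps them onto their counterparts for $\nu$.

The largest antichain of such elements below $(k,t)$ has size $k$, so $f$ preserves $k$. The largest element below $(k,t)$ with first coordinate one is $(1,t)$. Hence $f(k,t)=(k,h(t))$ for a single function $h$. Mass preservation at the largest $k$ gives $h(t)=t$. At the other values of $k$, it then shows that $\mu$ and $\nu$ have the same cumulative probabilities. ∎

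### A.5. Proof of Theorem 3.3

Kernels are $0$-consistent, as noted above. Conversely, Lemma A.1 with $\varepsilon=0$ shows that $(TP)_B=f(P_B)$ for a single contraction $f$.

Let $\lambda\in\mathcal V$ be continuous. If $m+m'\le\mu$, one law with margins $(\mu,\lambda)$ represents $m$ and $m'$ through disjoint events. Hence $f(m+m')=f(m)+f(m')$.

Let $P^\circ$ be comonotone with margins $(\mu,\lambda)$, so that $Y=h(V)$ with $h=F_\mu^{-1}\circ F_\lambda$. Let $K$ be the conditional law of the first coordinate given $h(V)$ under $TP^\circ$. Then
$$f(\mu_A)=(TP^\circ)_{h^{-1}(A)}=K\mu_A .$$
By additivity, $f(m)=Km$ whenever $m$ has a simple density with rational values. By continuity, this holds for all $m\le\mu$, so $TP=KP$. If $TP^\circ$ is comonotone, then $K$ is the rank kernel by construction. ∎

### A.6. Proof of Theorem 5.1

The estimator is $\hat\Psi(y)/\hat\Psi(\infty)$, where $\hat\Psi$ is the plug-in version of
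$$\Psi(y):=\int\omega(X)\prod_k1\{F_k^l(Y_k\mid X)\le F_k^{j_k}(y_k\mid X)\}\,\mathrm dP^l,\qquad\Psi(\infty)=1 .$$
A map that is Hadamard differentiable tangentially to the support of a tight limit preserves weak convergence and bootstrap consistency (van der Vaart and Wellner, 1996, Theorems 3.9.4 and 3.9.11). It therefore suffices to differentiate $\Psi$.

Perturb the margins, $\omega$ and $P^l$ by $t\downarrow0$ times directions that converge uniformly to $h_k^0,h_k^1$, $h_\omega$ and $G$. The perturbed margins are distribution functions, and the perturbed law $P_t$ is a probability measure. The limits $h$ are continuous, and $G$ is uniformly $L^2(P^l)$-continuous on $\mathcal F$. Necessarily $h_k^0$ and $h_k^1$ vanish at $\pm\infty$. Set
$$a_k(y,x):=h_k^{j_k}(y_k,x)-h_k^l(\tilde y_k,x).$$
This function is continuous on a compact set and vanishes where $u_k\in\{0,1\}$. Fix $\gamma>0$. All bounds below are uniform in $y$.

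**Step 1 (Bracketing).** The perturbed $k$th event differs from $\{U_k\le u_k\}$ only where $|U_k-u_k|=O(t)$. There $Y_k$ is uniformly close to $\tilde y_k$ in $\bar{\mathbb R}$, by uniform continuity of the conditional quantile function. For small $t$, the event therefore lies between the two events $\{U_k\le u_k+t(a_k\pm\gamma)\}$.

Partition $\mathcal X$ by finitely many rectangles $B_b$ on which $h_\omega/\omega$ and every $a_k(y,\cdot)$ vary by at most $\gamma$. Choose points $x_b\in B_b\cap\mathcal X$. The perturbed functional $\Psi_t(y)$ lies between the two sums
$$\sum_b\big[1+t\{(h_\omega/\omega)(x_b)\pm2\gamma\}\big]\,P_t\,g_{B_b,y,v_b^\pm},\qquad v_{b,k}^\pm:=t\{a_k(y,x_b)\pm2\gamma\}.$$

**Step 2 (Expansion).** Extend $C^l$ to $\mathbb R^q$ as a distribution function. By uniform continuity of $G$,
$$P_t\,g_{B_b,y,v_b^\pm}=\int_{B_b}\omega(x)\,C^l(u+v_b^\pm\mid x)\,\mathrm dF_X^l(x)+t\,G(g_{B_b,y,0})+o(t).$$
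Choose $\kappa>0$ such that $|a_k|\le\gamma$ whenever $u_k\notin[\kappa,1-\kappa]$. For those coordinates, use that a copula is 1-Lipschitz in each argument. For the others, use uniform continuity of $\partial_kC^l$ on $\{\kappa/2\le u_k\le1-\kappa/2\}$. For $x\in B_b$, this gives
$$C^l(u+v_b^\pm\mid x)=C^l(u\mid x)+t\sum_k\partial_kC^l(u\mid x)\,a_k(y,x)+O(\gamma t)+o(t).$$

Sum over $b$, using $\sum_bG(g_{B_b,y,0})=G(g_y)$. Let $t\downarrow0$ and then $\gamma\downarrow0$. It follows that $(\Psi_t-\Psi)/t$ converges uniformly to the expression defining $N$, with $(h,G)$ in place of $(Z,\mathbb G)$. This expression is linear and continuous in $(h,G)$. The quotient rule completes the proof. ∎
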